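# The Born–Infeld equations as a cubic Weyl equation: a short proof of Speck's stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explicit change of unknown turns the Maxwell–Born–Infeld system, at every admissible field strength, into the symmetric hyperbolic equation $(\tau^\mu+W^*\tau^\mu W)\partial_\mu W=0$ for a traceless $2\times2$ matrix $W$. We use this to give a short proof of Speck's global stability theorem, with the same hypotheses, weighted bound and decay rates. The proof uses only the basic $L^2$ energy inequality. It needs no stress tensor, multiplier vector field or null-form estimate.

## 1. Introduction

### 1.1. The theorem

The Maxwell–Born–Infeld system [BI] on $\mathbb R^{1+3}$ is
$$\partial_tB+\operatorname{curl}E=0,\qquad \partial_tD-\operatorname{curl}H=0,\qquad \operatorname{div}B=\operatorname{div}D=0,\tag{1}$$
where
$$D=\frac{E+pB}{\ell},\qquad H=\frac{B-pE}{\ell},\qquad p=E\cdot B,\qquad \ell=\sqrt{1+|B|^2-|E|^2-p^2}.$$
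A field $(E,B)$ is *admissible* if the radicand is positive. A *classical solution* is an admissible $C^1$ solution. Data are prescribed for $(D,B)$. The map $(E,B)\mapsto(D,B)$ is a diffeomorphism from the admissible set onto $\mathbb R^6$, with the classical inverse
$$E=\frac{D+B\times(D\times B)}{\sqrt{1+|B|^2+|D|^2+|D\times B|^2}}.$$

Write $r=|x|$, $\omega=x/r$, $s=r+t$, $q=r-t$ and $\langle a\rangle=(1+a^2)^{1/2}$. Put $L=\partial_t+\partial_r$ and $\underline L=\partial_t-\partial_r$. The Faraday tensor is given by $F_{j0}=E_j$ and $F_{jk}=\epsilon_{jkl}B_l$. In a positively oriented orthonormal frame $(\eta_1,\eta_2,\omega)$, its null components are
$$\underline\alpha_A=F(\eta_A,\underline L),\qquad \alpha_A=F(\eta_A,L),\qquad \rho=\tfrac12F(\underline L,L),\qquad \sigma=F(\eta_1,\eta_2).$$
Thus $\alpha,\underline\alpha$ are one-forms tangent to the spheres of constant $(t,r)$. Let $\widetilde\nabla$ be the covariant derivative on these spheres, and put $\nabla^{k,l,m}=\nabla_{\underline L}^k\nabla_L^l\widetilde\nabla^m$.

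The letter $Z$ denotes any of the eleven vector fields
$$\partial_\mu,\qquad \Omega_j=(x\times\nabla_x)_j,\qquad K_j=t\partial_j+x_j\partial_t,\qquad S=t\partial_t+r\partial_r.$$
We write $Z^I$ for a product of $|I|$ of them and $\mathcal L_Z^I$ for the corresponding product of Lie derivatives. Define
$$[F]^2=(1+q^2)|\underline\alpha|^2+(1+s^2)|\alpha|^2+(2+q^2+s^2)(\rho^2+\sigma^2),$$
$$|||F(t)|||_N^2=\sum_{|I|\le N}\int_{\mathbb R^3}[\mathcal L_Z^IF]^2\,dx,\qquad \|f\|_{H^N_1}^2=\sum_{|\beta|\le N}\|\langle r\rangle^{1+|\beta|}\partial_x^\beta f\|_{L^2}^2 .$$

**Theorem 1** (Speck [S1, Theorem 1]). *For each integer $N\ge3$ there are $\varepsilon_0,C>0$ with the following property. Let $D_0,B_0$ be divergence free, with $\varepsilon:=\|(D_0,B_0)\|_{H^N_1}\le\varepsilon_0$. Then (1) has a unique classical solution on $[0,\infty)\times\mathbb R^3$ with these data, and*
$$|||F(t)|||_N\le C\varepsilon\qquad(t\ge0).\tag{2}$$
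*In the region $r\le1+t/2$, for $m\le N-2$,*
$$|\partial_{t,x}^mF|\le C\varepsilon\langle s\rangle^{-5/2-m}.\tag{3}$$
*In the region $r\ge1+t/2$, for $k+l+m\le N-2$,*
$$|\nabla^{k,l,m}\underline\alpha|\le C\varepsilon\langle s\rangle^{-1-l-m}\langle q\rangle^{-3/2-k},\tag{4}$$
$$|\nabla^{k,l,m}(\alpha,\rho,\sigma)|\le C\varepsilon\langle s\rangle^{-2-l-m}\langle q\rangle^{-1/2-k},\tag{5}$$
$$|\nabla^{0,l,m}\alpha|\le C\varepsilon\langle s\rangle^{-5/2-l-m},\tag{6}$$
*and, for $k+l+m\le N-3$,*
$$|\nabla^{k+1,l,m}\alpha|\le C\varepsilon\langle s\rangle^{-3-l-m}\langle q\rangle^{-1/2-k}.\tag{7}$$

### 1.2. Earlier work

The rates (3)–(7) are those found by Christodoulou and Klainerman [CK] for the linear Maxwell equations. Chae and Huh [CH] studied small-data global existence for (1) in Lorenz gauge; see the introduction of [S1] for a discussion of their energy estimate. Hyperbolicity at all field strengths is due to Brenier [Br]; see also Serre [Se].

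Later, Speck [S2] treated the coupling to gravity and Pasqualotto [P] treated a Schwarzschild background. Anjolras [A] proved stability of all constant states by the space-time resonance method. He obtains $t^{-1}$ decay for data small in a high Sobolev norm and in $\langle x\rangle^{-2}H^6$.

To my knowledge, [S1] contains the only previous proof of Theorem 1 as stated. Its main difficulty is that different components of $F$ carry different weights, and these weights must be propagated by a quasilinear system without losing a derivative. Speck contracts Christodoulou's canonical stress [C] with the Morawetz vector field and proves that the result is coercive. He then verifies a null condition for each family of quartic error terms. He also uses the null decomposition of the nonlinear equations. His local theory requires a second multiplier, whose positivity is checked with computer algebra.

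### 1.3. What is new

Let $\tau^0=1$ be the identity matrix and let
$$\tau^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \tau^2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad \tau^3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
For $a\in\mathbb C^3$ write $\tau\cdot a=a_j\tau^j$. The dot product is complex bilinear, and $^*$ is the conjugate transpose. We will use
$$(\tau\cdot a)(\tau\cdot b)=a\cdot b+i\,\tau\cdot(a\times b),\qquad \sum_{\mu=0}^3\tau^\mu U\tau^\mu=2\operatorname{tr}U.\tag{8}$$

**Theorem 2.** *The formula*
$$w=\frac{E+iB}{1+\ell+ip}$$
*defines a diffeomorphism from the admissible fields onto $\{w\in\mathbb C^3:|w\cdot w|<1\}$. An admissible $C^1$ field solves (1) if and only if $W=\tau\cdot w$ solves*
$$A^\mu\partial_\mu W=0,\qquad A^\mu:=\tau^\mu+W^*\tau^\mu W.\tag{9}$$

The new contributions are equation (9) and the proof of Theorem 1 that it allows.

The matrices $A^\mu$ are Hermitian and act on the **left**. Speck's weights are produced by multiplying on the **right** by $X=t+\tau\cdot x$. Left and right multiplication commute, so the weights pass through the principal part of the equation, and the difficulty described above disappears. What remains is the standard energy argument for a cubic nonlinearity, with every error term estimated by absolute values.

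Several ingredients are classical. The spinor form of the linear Maxwell equations goes back to Laporte and Uhlenbeck [LU]. For linear fields, multiplication by $X$ is Penrose's spin lowering [PR, §6.4]. Rational complex forms of the Born–Infeld constitutive law go back to Schrödinger [Sch]; see also [AF]. Chernitskii [Ch] wrote (1) in Dirac form in the original variables, where the square root remains. The vector field method is Klainerman's [Kl].

The choice of $W$ was suggested by the Lorentz transformation $(1-F)^{-1}(1+F)$ that appears in open string boundary conditions [ACNY]. Up to sign conventions, $(1+W)(1-W)^{-1}$ is its lift to $SL_2(\mathbb C)$. Theorem 2 depends on the exact algebra of Born–Infeld theory, and I make no claim about other Lagrangians.

### 1.4. Standard facts used

Write $|f|_n=\sum_{|I|\le n}|Z^If|$, with $Z$ acting on Cartesian components or matrix entries. The symbol $\partial$ denotes space-time derivatives. Implicit constants depend only on $N$. Besides Sobolev embedding and product estimates, we use three textbook results.

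**(F1) Local existence** ([Ka]; [M, Theorems 2.1–2.2]). Consider a system $a^\mu(U)\partial_\mu U=0$ on $\mathbb R^{1+3}$, with smooth symmetric coefficient matrices and $a^0\ge1$. Data in $H^N$, $N\ge3$, give a solution on a maximal interval $[0,T_*)$, with $\partial_t^kU\in C_tH^{N-k}$ for $k\le N$. If $U$ and $\partial U$ stay bounded, then $T_*=\infty$.

**(F2) Friedrichs' lemma** [F]. Suppose $a^\mu\in C^1$, and $\Phi$ and $a^\mu\partial_\mu\Phi$ lie in $L^2_{\rm loc}$. Then the mollifications $\Phi_\delta$ satisfy $a^\mu\partial_\mu\Phi_\delta\to a^\mu\partial_\mu\Phi$ in $L^2_{\rm loc}$.

**(F3) Klainerman's inequalities for scalar functions** ([Kl]; [H, Chapter VI]). For $t\ge0$,
$$|\partial^kf|\lesssim\langle q\rangle^{-k}|f|_k,\qquad \langle s\rangle\langle q\rangle^{1/2}|f(t,x)|\lesssim\big\||f|_2(t,\cdot)\big\|_{L^2(\mathbb R^3)}.$$
By cutoff and mollification, the second inequality holds whenever the derivatives of $f$ of order at most two lie in $C_tL^2_{\rm loc}$.

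## 2. Proof of Theorem 2

**The change of unknown.** Put $\psi=E+iB$, $\gamma=1+\ell+ip$ and $z=w\cdot w$. Then $\psi=\gamma w$ and $W^2=z$. The definitions of $p$ and $\ell$ say exactly that
$$\psi\cdot\psi=(1+ip)^2-\ell^2.\tag{10}$$
Hence
$$z=\frac{1+ip-\ell}{1+ip+\ell},\qquad 1-z=\frac{2\ell}{\gamma},\qquad \frac{1+z}{1-z}=\frac{1+ip}{\ell},\qquad 1-|z|^2=\frac{4\ell}{|\gamma|^2}>0.$$

Conversely, let $w$ satisfy $|z|<1$. Then $(1+z)/(1-z)$ has positive real part, so the third identity determines $\ell>0$ and $p\in\mathbb R$ smoothly. The vector $\psi=(1+\ell+ip)w$ satisfies (10), so it is admissible with these values of $\ell$ and $p$. This gives the smooth inverse.

Since $D+iH=(1-ip)\psi/\ell$, the identities above give
$$\gamma=\frac{2(1-\bar z)}{1-|z|^2},\qquad E+iB=\frac{2(1-\bar z)w}{1-|z|^2},\qquad D+iH=\frac{2(1+\bar z)w}{1-|z|^2}.\tag{11}$$
Regrouping real and imaginary parts,
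$$u:=D+iB=\frac{2(w+z\bar w)}{1-|z|^2},\qquad v:=E+iH=\frac{2(w-z\bar w)}{1-|z|^2}.$$

**The equations.** Define
$$M=\partial_\mu\left(\frac{\tau^\mu W+zW^*\tau^\mu}{1-|z|^2}\right).$$
By (8),
$$2M=\operatorname{div}u+\tau\cdot(\partial_tu+i\operatorname{curl}v).\tag{12}$$
So (1) is equivalent to $M=0$.

Put $\mathcal D=\tau^\mu\partial_\mu$, $P=\mathcal DW$, $\zeta=\tau^\mu\partial_\mu z$ and $\mathcal R=A^\mu\partial_\mu W$. Differentiating $W^2=z$ gives $\tau^\mu W\partial_\mu W=\zeta-PW$. Therefore $\mathcal R=P+W^*\zeta-W^*PW$, and
$$Q:=\mathcal R+W^*\mathcal RW=(1-|z|^2)P+W^*\zeta+\bar z\zeta W.$$
On the other hand, the quotient rule gives
$$(1-|z|^2)^2M=(1-|z|^2)(P+zP^*+W^*\zeta)+(\bar z\zeta+z\zeta^*)W+zW^*(\bar z\zeta+z\zeta^*).$$
Comparing the last two formulas,
$$(1-|z|^2)^2M=Q+zQ^*.\tag{13}$$

Thus $\mathcal R=0$ implies $M=0$. Conversely, if $M=0$, then $Q=-zQ^*=|z|^2Q$, so $Q=0$. Then $\mathcal R=-W^*\mathcal RW=(W^*)^2\mathcal RW^2=|z|^2\mathcal R$, so $\mathcal R=0$. ∎

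## 3. The energy inequality and the local theory

For matrices write $(U|V)=\operatorname{Re}\operatorname{tr}(U^*V)$ and $|U|^2=(U|U)$. The $A^\mu$ are Hermitian and $A^0\ge1$. Moreover
$$A^0+\omega_jA^j=(1+\tau\cdot\omega)+W^*(1+\tau\cdot\omega)W\ge0.\tag{14}$$

Fix $R>0$ and let $\Sigma_t=\{|x|<R-t\}$. For a matrix function $\Phi$ with two rows, integrate
$$\partial_\mu(\Phi|A^\mu\Phi)=2(\Phi|A^\mu\partial_\mu\Phi)+(\Phi|(\partial_\mu A^\mu)\Phi)$$
over the cone swept out by these balls. The lateral flux is nonnegative by (14), so
$$\int_{\Sigma_t}|\Phi|^2\le\int_{\Sigma_0}(\Phi|A^0\Phi)+C\int_0^t\!\!\int_{\Sigma_{t'}}\Big(|A^\mu\partial_\mu\Phi|+|W||\partial W||\Phi|\Big)|\Phi|\,dx\,dt'.\tag{15}$$
By (F2), this holds whenever $W\in C^1$, $\Phi\in C_tL^2_{\rm loc}$ and $A^\mu\partial_\mu\Phi\in L^2_{\rm loc}$.

**Uniqueness.** Let $W,W'$ be $C^1$ solutions of (9). On a compact cone,
$$A^\mu(W)\partial_\mu(W-W')=\big(A^\mu(W')-A^\mu(W)\big)\partial_\mu W'=O(|W-W'|).$$
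By (15) and Gronwall's inequality, solutions that agree on $\Sigma_0$ agree in the cone. This proves the uniqueness statement in Theorem 1.

**Existence.** Let $D_0,B_0\in H^N$ be divergence free. The initial value $W(0)$ is a smooth function of $u_0=D_0+iB_0$ that vanishes at $u_0=0$. So $W(0)\in H^N$ and $\sup|z(0)|<1$.

Let $\pi$ be the orthogonal projection onto traceless matrices. The system
$$\pi(A^\mu\partial_\mu W)=0,\qquad \operatorname{tr}W=0,$$
has the form required in (F1). From now on, $W$ denotes its maximal solution, defined on $[0,T_*)$.

**Lemma 3.** *If $T<T_*$ and $\sup|z|<1$ on $[0,T]\times\mathbb R^3$, then $W$ solves (9) there.*

*Proof.* The matrix $\mathcal R$ is scalar, so $Q=\mathcal RA^0$. By (13), $M$ is a complex multiple of $A^0$. Write $A^0=a(1+\tau\cdot b)$ with $a\ge1$ and $b\in\mathbb R^3$. Then (12) gives
$$\partial_tu+i\operatorname{curl}v=\chi b,\qquad \chi:=\operatorname{div}u.$$
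Taking the divergence gives $\partial_t\chi=\operatorname{div}(\chi b)$, and hence $\frac d{dt}\|\chi\|_{L^2}^2=\int(\operatorname{div}b)|\chi|^2$. Since $\operatorname{div}b$ is bounded and $\chi(0)=0$, we get $\chi=0$. Thus $M=0$, and $\mathcal R=0$ by Section 2. ∎

No smallness has been used so far. This section therefore also proves local existence, uniqueness and propagation at speed at most one for all admissible field strengths.

## 4. The vector fields and the weight

To each $Z=Z^\mu\partial_\mu$ attach a constant matrix $\theta$:
$$\theta=0\ \text{ for }\partial_\mu,\qquad \theta=\tfrac i2\tau^j\ \text{ for }\Omega_j,\qquad \theta=-\tfrac12\tau^j\ \text{ for }K_j,\qquad \theta=-\tfrac12\ \text{ for }S.$$
In each case (8) gives
$$\theta^*\tau^\mu+\tau^\mu\theta+\tau^\nu\partial_\nu Z^\mu=0.\tag{16}$$
Define
$$\hat ZU=ZU+\theta U-U\theta,\qquad \check ZU=ZU-\theta^*U-U\theta,\qquad U_I=\hat Z^IU.$$
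The operators $\hat Z$ preserve tracelessness.

Equation (9) reads $\mathcal DW+\mathcal N(W,W,W)=0$, where $\mathcal N(U,V,Y)=U^*\tau^\mu V\partial_\mu Y$. We have
$$\check Z\,\mathcal DU=\mathcal D\hat ZU,$$
$$\check Z\,\mathcal N(U,V,Y)=\mathcal N(\hat ZU,V,Y)+\mathcal N(U,\hat ZV,Y)+\mathcal N(U,V,\hat ZY).$$
Indeed, let $G^\mu$ denote the left side of (16). On expanding, the right sides exceed the left sides by $G^\mu\partial_\mu U$ and $U^*G^\mu V\partial_\mu Y$ respectively.

Applying $\check Z^I$ to (9) therefore gives, for $|I|\le N$,
$$A^\mu\partial_\mu W_I=-\sum_{\substack{I_1+I_2+I_3=I\\ |I_3|<|I|}}W_{I_1}^*\tau^\mu W_{I_2}\,\partial_\mu W_{I_3}.\tag{17}$$
The sum is over splittings of $I$ into three subsequences. At the regularity of (F1), this Leibniz expansion holds in distributions, as one sees by mollifying $W$.

Now let $X=t+\tau\cdot x$, so that $\partial_\mu X=\tau^\mu$. Since $W_I$ is traceless, (8) gives
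$$A^\mu\partial_\mu(W_IX)=(A^\mu\partial_\mu W_I)X+2\operatorname{tr}(WW_I)\,W^*.\tag{18}$$
So inserting the weight costs only one cubic term of lower order.

With the orthogonal projections $\Pi_\pm=\frac12(1\pm\tau\cdot\omega)$, we have $X=s\Pi_+-q\Pi_-$. Hence, for $t\ge0$,
$$|U|_X^2:=|U|^2+|UX|^2=\langle s\rangle^2|U\Pi_+|^2+\langle q\rangle^2|U\Pi_-|^2\ \ge\ \langle q\rangle^2|U|^2.\tag{19}$$

If $Z$ is not a translation, then $ZX=-\theta X-X\theta^*$, and so
$$Z(UX)=(\hat ZU)X-\theta(UX)-(UX)\theta^*.$$
For translations, $\partial_\mu(UX)=(\partial_\mu U)X+U\tau^\mu$. Induction gives
$$|U|_n\lesssim\sum_{|I|\le n}|U_I|,\qquad |UX|_n\lesssim\sum_{|I|\le n}|U_I|_X.\tag{20}$$

## 5. Global existence

Put $h_n=\sum_{|I|\le n}|W_I|_X$.

**Proposition 4.** *If $\varepsilon$ is small enough, then $T_*=\infty$, $W$ solves (9) with $|W|\le1$, and for all $t\ge0$*
$$\|h_N(t)\|_{L^2(\mathbb R^3)}\lesssim\varepsilon,\qquad h_{N-2}\lesssim\varepsilon\langle s\rangle^{-1}\langle q\rangle^{-1/2}.\tag{21}$$

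*Proof.* For small $\varepsilon$ we have $\sup|W(0)|<1$. Let $T<T_*$ be such that $|W|\le1$ on $[0,T]\times\mathbb R^3$. Then $|z|\le\frac12$ there, so (9) holds by Lemma 3.

Fix $R\ge T+2$ and put $\mathcal E(t)=\|h_N(t)\|_{L^2(\Sigma_t)}$. This is finite and continuous by (F1). All constants below are independent of $R$ and $T$.

*Step 1: the data.* Use $\partial_tW=-(A^0)^{-1}A^j\partial_jW$ to eliminate time derivatives. At $t=0$, a space-time derivative of $W$ of order $n\le N$ is then bounded by a sum of products
$$|\partial_x^{\beta_1}u_0|\cdots|\partial_x^{\beta_j}u_0|,\qquad j\ge1,\quad |\beta_1|+\dots+|\beta_j|=n.$$
All factors but one have order at most $\lfloor N/2\rfloor\le N-2$. For these, $\langle r\rangle^{|\beta_i|}|\partial_x^{\beta_i}u_0|\lesssim\varepsilon$ because $H^2\subset L^\infty$. Estimating the remaining factor in $L^2$ gives
$$\mathcal E(0)\lesssim\sum_{n\le N}\|\langle r\rangle^{1+n}\partial^nW(0)\|_{L^2}\lesssim\varepsilon.$$

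*Step 2: Sobolev embedding.* Apply the three-dimensional embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ to a function $f$ on the unit ball. Apply them also to $rf$ on the cylinder $(1,R-t)\times\mathbb S^2$ with measure $dr\,d\omega$. The cylinder has length at least one, so the constants are uniform. Its derivatives are $\partial_r$ and the $\Omega_j$. We obtain, on $\Sigma_t$,
$$\|\langle r\rangle f\|_{L^\infty}\lesssim\big\||f|_2\big\|_{L^2},\qquad \|\langle r\rangle^{1/2}f\|_{L^4}\lesssim\big\||f|_1\big\|_{L^2}.$$
Take $f=W_I$ and $f=W_IX$, and use (20):
$$\|\langle r\rangle h_{N-2}\|_{L^\infty(\Sigma_t)}+\|\langle r\rangle^{1/2}h_{N-1}\|_{L^4(\Sigma_t)}\lesssim\mathcal E(t).\tag{22}$$

*Step 3: the energy estimate.* For $|I|\le N$, let $\Phi$ be the $2\times4$ matrix $(W_I,\ W_IX)$, so that $|\Phi|=|W_I|_X$. In (17) and (18), the weight $X$ multiplies only the last factor of each cubic term. Each of the other two factors gains $\langle q\rangle^{-1}$ by (19). Thus
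$$|A^\mu\partial_\mu\Phi|+|W||\partial W||\Phi|\lesssim\langle q\rangle^{-2}\sum_{\substack{a\le b\le c\le N\\ a+b+c\le N+1}}h_ah_bh_c .$$
In every term, $a\le\lfloor (N+1)/3\rfloor\le N-2$. If $c=N$, then $b\le1\le N-2$. Otherwise $b,c\le N-1$. Since $1+t\lesssim\langle r\rangle\langle q\rangle$, the right side is at most a constant times
$$(1+t)^{-2}\langle r\rangle^2\big(h_{N-2}^2h_N+h_{N-2}h_{N-1}^2\big).$$
By (22), its $L^2(\Sigma_t)$ norm is $\lesssim(1+t)^{-2}\mathcal E(t)^3$. Now (15) and Step 1 give
$$\mathcal E(t)^2\le C\varepsilon^2+C\int_0^t\frac{\mathcal E(t')^4}{(1+t')^2}\,dt'.$$
The right side, $y(t)$, satisfies $y'\le C(1+t)^{-2}y^2$. Hence $y\le2C\varepsilon^2$ provided $2C^2\varepsilon^2\le1$.

*Step 4: conclusion.* Letting $R\to\infty$ gives the first bound in (21) on $[0,T]$. The second follows from (F3) applied to $W_I$ and $W_IX$, together with (20). In particular, $|W|+|\partial W|\le\frac12$ if $\varepsilon$ is small. By continuity of $\|W(t)\|_{L^\infty}$, the assumption $|W|\le1$ holds on all of $[0,T_*)$. Then (F1) gives $T_*=\infty$. ∎

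By Theorem 2, we now have a global classical solution of (1). It remains to read off (2)–(7) from (21).

## 6. The estimates for $F$

In a product whose orders add up to at most $N$, all factors but one have order at most $N-2$. So (21) gives
$$h_{a_1}\cdots h_{a_j}\lesssim\langle r\rangle^{1-j}h_n\qquad\text{if }j\ge1\text{ and } a_1+\dots+a_j\le n\le N.\tag{23}$$

Let $\Psi=\tau\cdot(E+iB)=\gamma W$. By (11), $\gamma$ is a smooth scalar function of $W$ on $\{|W|\le1\}$. Also $\hat Z(\gamma U)=(Z\gamma)U+\gamma\hat ZU$. The chain rule and (23), followed by (19) and (20), give for $n\le N$
$$\sum_{|I|\le n}|\Psi_I|_X\lesssim h_n,\qquad |\Psi|_n\lesssim\langle q\rangle^{-1}h_n,\qquad |\Psi X|_n\lesssim h_n.\tag{24}$$

### 6.1. The weighted bound (2)

At a given point, choose a unitary basis in which $\tau\cdot\eta_1,\tau\cdot\eta_2,\tau\cdot\omega$ are $\tau^1,\tau^2,\tau^3$. In the frame $(\eta_1,\eta_2,\omega)$,
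$$\alpha=(E_1-B_2,\ E_2+B_1),\qquad \underline\alpha=(E_1+B_2,\ E_2-B_1),\qquad \rho=-E_3,\qquad \sigma=B_3.$$
Therefore
$$\Psi=\begin{pmatrix}-\rho+i\sigma&\underline\alpha_1-i\underline\alpha_2\\ \alpha_1+i\alpha_2&\rho-i\sigma\end{pmatrix},\qquad X=\begin{pmatrix}s&0\\0&-q\end{pmatrix}.\tag{25}$$
It follows that $[F]=|\Psi|_X$ for every two-form $F$ and its associated matrix $\Psi$.

Let $\mathbf e_j$ be the Cartesian basis. In terms of $\psi=E+iB$, the Lie derivatives of $F$ along $\partial_\mu,\Omega_j,K_j,S$ are respectively
$$\partial_\mu\psi,\qquad \Omega_j\psi-\mathbf e_j\times\psi,\qquad K_j\psi-i\,\mathbf e_j\times\psi,\qquad S\psi+2\psi.$$
Since $[\tau^j,\Psi]=2i\,\tau\cdot(\mathbf e_j\times\psi)$, the matrix associated with $\mathcal L_ZF$ is $\hat Z\Psi$, plus $2\Psi$ when $Z=S$. So (24) gives $[\mathcal L_Z^IF]\lesssim h_N$ for $|I|\le N$, and (2) follows from (21).

### 6.2. The rates (3)–(5)

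By (F3) and (24), $|\partial^mF|\lesssim\langle q\rangle^{-1-m}h_m$. In the region $r\le1+t/2$ we have $\langle q\rangle\approx\langle s\rangle$, so (21) gives (3).

From now on let $r\ge1+t/2$, so that $r\approx\langle s\rangle$. Call a smooth function of
$$(\omega,\ t/r,\ 1/r)\in\mathbb S^2\times[0,2]\times[0,1]$$
a *coefficient*. Coefficients are bounded, and each $Z$ maps coefficients to coefficients. The functions $r/s$ and $(Zr)/r$ are coefficients. Hence $|r^{-j}cf|_n\lesssim r^{-j}|f|_n$ for every fixed coefficient $c$.

The operators
$$L=s^{-1}(S+\omega_jK_j),\qquad \widetilde\partial:=\nabla_x-\omega\partial_r=-r^{-1}\omega\times\Omega\tag{26}$$
have the form $r^{-1}\sum cZ$, where the $c$ are coefficients.

Let $\xi$ be a tensor tangent to the spheres, written in Cartesian components. Then $\nabla_L$ and $\nabla_{\underline L}$ act componentwise. The tensor $\widetilde\nabla\xi$ is $\widetilde\partial\xi$ with every index projected by $\delta_{ij}-\omega_i\omega_j$. Consequently $|\nabla_L^l\widetilde\nabla^m\xi|_k\lesssim r^{-l-m}|\xi|_{k+l+m}$. Since $\underline L\omega=0$, we also have $|\underline L^kf|\lesssim|\partial^kf|$. So (F3) gives
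$$|\nabla^{k,l,m}\xi|\lesssim\langle q\rangle^{-k}r^{-l-m}|\xi|_{k+l+m}.\tag{27}$$

Put $Y=\Psi X$. By (25), the Cartesian components of $\alpha$ and the scalars $\rho,\sigma$ satisfy
$$s\,\alpha_j=(\tau^j\,|\,\Pi_-Y\Pi_+),\qquad s\,(-\rho+i\sigma)=\operatorname{tr}(Y\Pi_+).\tag{28}$$
The components of $\underline\alpha$ are real-linear in $\Psi$, with coefficients depending only on $\omega$. Thus (24) gives
$$|\underline\alpha|_n\lesssim\langle q\rangle^{-1}h_n,\qquad |(\alpha,\rho,\sigma)|_n\lesssim r^{-1}h_n\qquad(n\le N).\tag{29}$$
Combining (27), (29) and (21) proves (4) and (5).

### 6.3. The improved rates (6) and (7)

Since $\Psi=\gamma W$ is traceless, (8) and (9) give
$$\mathcal DY=(\mathcal D\Psi)X=(\partial_\mu\gamma)\tau^\mu WX-\gamma\,W^*\tau^\mu W(\partial_\mu W)X.$$
Apply at most $n\le N-1$ vector fields. By (20), each resulting term is bounded by products of at least two factors $h_a$, of total order at most $n+1$. So (23) gives $|\mathcal DY|_n\lesssim r^{-1}h_{n+1}$.

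From $\mathcal D=\Pi_+L+\Pi_-\underline L+\tau^j\widetilde\partial_j$ we get
$$\Pi_-\underline LY=\Pi_-\big(\mathcal DY-\tau^j\widetilde\partial_jY\big).$$
With (24) and (26), this gives $|\Pi_-\underline LY|_n\lesssim r^{-1}h_{n+1}$. Since $\underline Ls=0$ and $\underline L\Pi_\pm=0$, differentiating (28) yields
$$|\underline L\alpha|_n\lesssim r^{-2}h_{n+1}\qquad(n\le N-1).\tag{30}$$

*Proof of (7).* The operator $\underline L$ commutes with $L$ and with $r\widetilde\nabla$, and $\underline Lr=-1$. Hence
$$\nabla^{k+1,l,m}\alpha=\nabla^{k,l,m}\Big(\underline L\alpha+\frac mr\alpha\Big).$$
By (27), (29) and (30), this is $O(\langle q\rangle^{-k}r^{-2-l-m}h_{k+l+m+1})$. Now (21) gives (7).

*Proof of (6).* Each $\partial_\mu$ is a combination of $\underline L,L,\widetilde\partial$ with coefficients depending on $\omega$. So (26), (29) and (30) give $|\partial\alpha|_{N-1}\lesssim r^{-2}h_N$.

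Let $f=Z^I\alpha$ with $|I|\le N-2$. The commutators $[\partial_\mu,Z]$ are constant combinations of translations, so
$$|f|_2+r|\partial_rf|_1\lesssim r^{-1}h_N.\tag{31}$$
Fix $t$ and $r_0\ge1+t/2$, and put $g(y,\omega)=f(t,r_0y\omega)$ for $1\le y\le2$. On $\mathbb S^2$ we have $H^{3/2}\subset L^\infty$ and
$$\Big|\frac d{dy}\|g\|_{H^{3/2}}^2\Big|\le2\|g\|_{H^2}\|\partial_yg\|_{H^1}.$$
Together with (31) and (21), these give
$$\sup_\omega|g(1,\omega)|^2\lesssim\int_1^2\Big(\|g\|_{H^2(\mathbb S^2)}^2+\|\partial_yg\|_{H^1(\mathbb S^2)}^2\Big)dy\lesssim r_0^{-5}\|h_N(t)\|_{L^2}^2\lesssim\varepsilon^2r_0^{-5}.$$
Thus $|\alpha|_{N-2}\lesssim\varepsilon r^{-5/2}$, and (27) gives (6). This completes the proof of Theorem 1. ∎

## References

[ACNY] A. Abouelsaood, C. Callan, C. Nappi, S. Yost, *Open strings in background gauge fields*, Nucl. Phys. B 280 (1987), 599–624.

[A] P. Anjolras, *Stability of the constant states in the augmented Born–Infeld system*, arXiv:2310.05152.

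[AF] P. Aschieri, S. Ferrara, *Constitutive relations and Schrödinger's formulation of nonlinear electromagnetic theories*, arXiv:1302.4737.

[BI] M. Born, L. Infeld, *Foundations of the new field theory*, Proc. Roy. Soc. London A 144 (1934), 425–451.

[Br] Y. Brenier, *Hydrodynamic structure of the augmented Born–Infeld equations*, Arch. Ration. Mech. Anal. 172 (2004), 65–91.

[CH] D. Chae, H. Huh, *Global existence for small initial data in the Born–Infeld equations*, J. Math. Phys. 44 (2003), 6132–6139.

[Ch] A. A. Chernitskii, *Born–Infeld electrodynamics: Clifford number and spinor representations*, Int. J. Math. Math. Sci. 31 (2002), 77–84.

[C] D. Christodoulou, *The Action Principle and Partial Differential Equations*, Princeton University Press, 2000.

[CK] D. Christodoulou, S. Klainerman, *Asymptotic properties of linear field equations in Minkowski space*, Comm. Pure Appl. Math. 43 (1990), 137–199.

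[F] K. O. Friedrichs, *The identity of weak and strong extensions of differential operators*, Trans. Amer. Math. Soc. 55 (1944), 132–151.

[H] L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.

[Ka] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Ration. Mech. Anal. 58 (1975), 181–205.

[Kl] S. Klainerman, *Uniform decay estimates and the Lorentz invariance of the classical wave equation*, Comm. Pure Appl. Math. 38 (1985), 321–332.

[LU] O. Laporte, G. E. Uhlenbeck, *Application of spinor analysis to the Maxwell and Dirac equations*, Phys. Rev. 37 (1931), 1380–1397.

[M] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[P] F. Pasqualotto, *Nonlinear stability for the Maxwell–Born–Infeld system on a Schwarzschild background*, arXiv:1706.07764.

[PR] R. Penrose, W. Rindler, *Spinors and Space-Time*, Vol. 2, Cambridge University Press, 1986.

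[Sch] E. Schrödinger, *Contributions to Born's new theory of the electromagnetic field*, Proc. Roy. Soc. London A 150 (1935), 465–477.

[Se] D. Serre, *Hyperbolicity of the nonlinear models of Maxwell's equations*, Arch. Ration. Mech. Anal. 172 (2004), 309–331.

[S1] J. Speck, *The nonlinear stability of the trivial solution to the Maxwell–Born–Infeld system*, J. Math. Phys. 53 (2012), 083703; arXiv:1008.5018.

[S2] J. Speck, *The global stability of the Minkowski spacetime solution to the Einstein-nonlinear system in wave coordinates*, Anal. PDE 7 (2014), 771–901; arXiv:1009.6038.
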